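\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{center}
{\LARGE\bf Singularity-free semi-classical wave functions by quadratures, to any accuracy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By repeatedly refactorising a one-dimensional Hamiltonian we obtain a nodeless wave function given by $2n+1$ quadratures. Its pointwise defect in the Schr\"odinger equation falls like $(5/6)^n$ on the whole line, whatever the energy, $\hbar$ and the turning points. For potentials whose critical points have finite order, one further integral over a fixed circle gives the exact solutions on a compact interval with error $O(6^{-2^n})$ relative to the WKB envelope, uniformly in the energy and in $\hbar$.
\end{abstract}

\section{Introduction}

The WKB method builds a wave function from the classical momentum by one quadrature, and fails where this momentum vanishes. The rigorous remedies depend on how it vanishes. Airy functions serve for a simple turning point and parabolic cylinder functions for two coalescing ones \cite{olver}. Complete expansions are known at an isolated turning point of any finite order \cite{sussman}. Larger clusters lead to comparison equations with polynomial potentials \cite{lk}, for which no closed form solutions are known in general.

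Jung, Leyvraz and Seligman \cite{jls} proposed instead one integral formula for all smooth potentials. Their derivation is formal and leaves the path of integration to be adapted to the position. We shall see that the intended error of order $\hbar^2$ is not attained at a simple turning point.

Here we give global formulas with proven and arbitrarily small errors. The price is a number of quadratures which grows slowly with the accuracy. Let $H=p^2/2+V(q)$ with $V$ real. If $|V'|\le F$, then for every real $E$ and every $\hbar>0$ we find, by $2n+1$ quadratures, a function $\psi_n$ without zeros or singularities such that
\begin{equation}\label{head}
|(H-E)\psi_n(q)|\le 2\,(5/6)^n\,(\hbar F)^{2/3}\,|\psi_n(q)|
\end{equation}
on the whole line. The turning points may coalesce, be flat or be infinite in number. The same rate holds for every bounded potential and for every $C^1$ potential of any growth.

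A second formula, with $2n+7$ quadratures, converges to the exact solutions on compact intervals like $6^{-2^n}$. For every non-constant analytic potential this is uniform in $E$ and $\hbar$, degenerate critical energies included. Thus $O(\log\log\hbar^{-1})$ quadratures give any prescribed power of $\hbar$.

Three observations lead to these results. First, the Hamiltonian factorises explicitly, without singularities, once a suitable absorbing term is added to the potential. Second, a fractional linear change of the factors corrects this term, with a quadratic error whose constant is universal. Third, the absorption can therefore be withdrawn by a fixed fraction at each step.

The closest earlier method is quasilinearisation, that is, Newton's method for the Riccati equation \cite{bk}. Krivec and Mandelzweig \cite{km} showed that its iterates are given by quadratures and reproduce $2^n$ terms of the WKB series, and they avoided singularities by starting from Langer's approximation. We know of no convergence theorem for it that is uniform in $\hbar$ through arbitrary turning points. The rigorous results on Riccati iterations in \cite{hbr,ab} concern intervals without turning points. Successive recombination of the two WKB waves appears in \cite{vk}, and doubling of the order at each step in \cite{fer,brent}. The use of discs and half planes for the Riccati flow goes back to Weyl \cite{weyl}, and Finster and Smoller \cite{fs} used it to bound the error of a given approximation. The alternation of a Newton step with a fixed reduction of a parameter is borrowed from interior point methods \cite{nn}. What is new here is a step whose convergence constants depend neither on $V$, nor on $E$ and $\hbar$, nor on the length of the interval.

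\section{The refactorisation}

Let $I$ be a closed interval with ends $-\infty\le a<b\le\infty$, and let $V$ be real and locally bounded on $I$. We put
\[
W=2(E-V),\qquad \Omega=2(H-E)=p^2-W,\qquad p=-i\hbar\,\partial_q .
\]
For a locally Lipschitz complex function $P(q)$ we have the exact identity
\begin{equation}\label{defect}
\Omega=(p+P)(p-P)+R,\qquad R=P^2-i\hbar P'-W .
\end{equation}
We call $R$ the defect of $P$. The function $\psi=\exp(\frac i\hbar\int^qP)$ satisfies $\Omega\psi=R\psi$. For non-smooth data, relations containing derivatives are meant almost everywhere.

The classical choice $P=\pm W^{1/2}$, on which \cite{jls} is based, has a singular defect, and the integral introduced there does not remove the singularity. Indeed, the result of \cite{jls} has the form $\psi=e^{-iS/\hbar}G$ with $S'=W^{1/2}$, and the path is chosen to make the integral $G$ analytic. Then
\[
\Omega\psi/\psi=-\hbar^2G''/G+i\hbar\,(2S'G'/G+S'') .
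\]
Let $q=0$ be a simple turning point, at which $G$ has a zero of order $\sigma\ge0$. The first term is meromorphic. The second behaves like a non-zero multiple of $(2\sigma+\frac12)q^{-1/2}$. Hence the sum is unbounded.

We work instead with functions $P$ for which $k=\re P$ is positive everywhere, even in classically forbidden regions. The imaginary part of Eq.~\ref{defect} reads
\begin{equation}\label{flux}
\hbar k'=2k\im P-\im R .
\end{equation}
We look for a better factor in the form
\begin{equation}\label{newP}
\tilde P=\frac{P+\bar P u}{1-u}=P+2kv,\qquad v=\frac u{1-u}.
\end{equation}
Since $\re\tilde P=k(1-|u|^2)/|1-u|^2$, positivity is preserved as long as $|u|<1$. By Eqs.~\ref{defect} and \ref{flux} the defect of $\tilde P$ is
\begin{align*}
\tilde R&=R+4kPv+4k^2v^2-2i\hbar k'v-2i\hbar kv'\\
&=R+(R-\bar R)v+4k^2(v+v^2)-2i\hbar kv' ,
\end{align*}
or, in terms of $u$,
\begin{equation}\label{ident}
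(1-u)^2\tilde R=R-2u\re R+\bar Ru^2+4k^2u-2i\hbar ku' .
\end{equation}

Suppose that we wish to bring the defect close to a locally bounded target function $T$ with $\im T>0$, and that
\begin{equation}\label{basin}
|R-T|\le\epsilon\im T\quad\text{on }I,\qquad \epsilon\le 2/5 .
\end{equation}
We require the right side of Eq.~\ref{ident} to agree with $(1-u)^2T$ except for the terms in $u^2$. This is the linear equation
\[
2i\hbar ku'=(4k^2+2T-2\re R)\,u+R-T ,
\]
which is solved by the two quadratures
\begin{equation}\label{quad}
\Sigma(q)=\int^q\Big(k+\frac{T-\re R}{2k}\Big)dr,\qquad
u(q)=\frac{i}{2\hbar}\,e^{-2i\Sigma(q)/\hbar}\int_q^b\frac{R-T}{k}\,e^{2i\Sigma/\hbar}\,dr .
\end{equation}
The new defect then requires no differentiation:
\begin{equation}\label{newR}
\tilde R=T+(\bar R-T)\,v^2 .
\end{equation}

The essential point is that the single function $w=\im T/(\hbar k)$ both bounds the source in Eq.~\ref{quad} and is the rate of damping, because $2\im\Sigma'/\hbar=w$. Therefore
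\begin{equation}\label{ubound}
|u(q)|\le\frac\epsilon2\int_q^b w(r)\exp\Big(-\int_q^r w\Big)dr\le\frac\epsilon2 .
\end{equation}
In particular the integral converges absolutely when $b=\infty$, and $u$ and $\tilde P$ are locally Lipschitz. We now have $|v|\le\epsilon/(2-\epsilon)$ and
\[
|\bar R-T|\le|R-T|+2\im T\le(2+\epsilon)\im T .
\]
As $2+\epsilon\le(2-\epsilon)^2$ for $\epsilon\le2/5$, we conclude that Eq.~\ref{basin} implies
\begin{equation}\label{square}
\re\tilde P>0,\qquad |\tilde R-T|\le\epsilon^2\im T\quad\text{on }I .
\end{equation}
We call the passage from $(P,R)$ to $(\tilde P,\tilde R)$ by Eqs.~\ref{quad}, \ref{newP} and \ref{newR} a step with target $T$.

\section{Construction of the wave functions}

A starting pair consists of a continuous function $\eta>0$, the absorption, and a locally Lipschitz function $P_0$ with defect $R_0$ such that
\begin{equation}\label{start}
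\re P_0>0,\qquad |R_0-i\eta|\le\eta/6 .
\end{equation}
Put $\eta_n=(5/6)^n\eta$, and obtain $P_{n+1}$ from $P_n$ by a step with target $i\eta_{n+1}$. If $|R_n-i\eta_n|\le\eta_n/6$, then
\[
|R_n-i\eta_{n+1}|\le\tfrac16\eta_n+\tfrac16\eta_n=\tfrac25\,\eta_{n+1}.
\]
So Eq.~\ref{basin} holds, and Eq.~\ref{square} gives $|R_{n+1}-i\eta_{n+1}|\le\frac4{25}\eta_{n+1}<\frac16\eta_{n+1}$. By induction every step is allowed, and $|R_n|\le\frac76\eta_n$. We fix $q_0\in I$ and set
\begin{equation}\label{psi}
\psi_n(q)=\exp\Big(\frac i\hbar\int_{q_0}^qP_n\,dr\Big),\qquad
\chi_n(q)=\psi_n(q)\int_{q_0}^q\psi_n^{-2}\,dr .
\end{equation}
These are independent solutions of $\Omega\psi=R_n\psi$. We have proved:

\medskip\noindent
{\bf Result 1.} {\it For every starting pair and every $n$, the function $\psi_n$ is given by $2n+1$ quadratures and has no zeros or singularities on $I$. Every linear combination $\psi$ of $\psi_n$ and $\chi_n$ satisfies}
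\begin{equation}\label{res1}
|(H-E)\psi(q)|\le\tfrac7{12}\,(5/6)^n\,\eta(q)\,|\psi(q)|,\qquad q\in I .
\end{equation}

If $V$, $\eta$ and $P_0$ are smooth, so are $\psi_n$ and $\chi_n$. Starting pairs are easy to write down. All square roots below are principal values.

\medskip\noindent
{\it Bounded potentials.} If $|V|\le V_0$ with $V_0>0$, take $\eta=12V_0$ and $P_0=(2E+i\eta)^{1/2}$. Then $R_0-i\eta=2V$, so Eq.~\ref{start} holds. The factor in Eq.~\ref{res1} is $7V_0(5/6)^n$, independently of $E$ and $\hbar$.

\medskip\noindent
{\it Bounded forces.} If $|V'|\le F$ with $F>0$, take $\eta=(6\hbar F)^{2/3}$ and $P_0=(W+i\eta)^{1/2}$. Then
\[
|R_0-i\eta|=\hbar|V'/P_0|\le\hbar F\eta^{-1/2}=\eta/6 .
\]
Since $\frac7{12}6^{2/3}<2$, this proves Eq.~\ref{head}.

\medskip\noindent
{\it Arbitrary $C^1$ potentials.} Take $P_0=(W+i\eta)^{1/2}$ with $\eta=\hbar^2/\ell^2$ and
\[
\ell(q)=\inf_{r\in I}\Big\{\hbar^{2/3}\big(1+12|V'(r)|\big)^{-1/3}+\tfrac1{12}|q-r|\Big\}.
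\]
This function is positive, with $|\ell'|\le1/12$ and $\ell^3|V'|\le\hbar^2/12$. Hence
\[
|R_0-i\eta|=\hbar|P_0'|\le\ell|V'|+\eta|\ell'|\le\eta/6 .
\]
On bounded sets $\eta=O(\hbar^{2/3})$ as $\hbar\to0$, independently of $E$.

\medskip
In each case $n\ge6N\ln\hbar^{-1}$ steps reduce the bound by a factor $\hbar^N$.

The construction also gives exact decaying solutions with a relative error that is uniform on an infinite interval. Let $b=\infty$ and use one of the first two starting pairs. Continue from $P^{(0)}=P_n$ with the fixed target $i\eta_n$. By Eq.~\ref{square} the iterate $P^{(j)}$ satisfies Eq.~\ref{basin} with $\epsilon_j=6^{-2^j}$, so that
\[
|P^{(j+1)}-P^{(j)}|\le\tfrac{12}{11}\,\epsilon_j\re P^{(j)} .
\]
From one $j$ to the next the right side is multiplied by at most $\frac16\cdot\frac{13}{11}<\frac15$. The iterates therefore converge locally uniformly, and
\begin{equation}\label{weylerr}
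|P^{(\infty)}-P^{(j)}|\le2\cdot6^{-2^j}\re P^{(j)}\quad\text{on }I .
\end{equation}
The limit has positive real part, and by the integrated form of Eq.~\ref{defect} its defect is exactly $i\eta_n$. For the corresponding $\psi$, Eq.~\ref{flux} gives $\hbar(k|\psi|^2)'=-\eta_n|\psi|^2$. As $k>0$, this $\psi$ is square integrable at $+\infty$. Thus $iP^{(\infty)}/\hbar$ is Weyl's function at the energy $E+i\eta_n/2$, and Eq.~\ref{weylerr} approximates it with an absolute constant.

\section{The path of integration}

We now compare our functions with exact solutions at the real energy $E$. From here on $I$ is compact and $V$, $\eta$ are $C^2$. We start from the regularised WKB waves
\[
f_\pm=g^{-1/2}\exp\Big(\pm\frac i\hbar\int_{q_0}^qg\,dr\Big),\qquad g=U^{1/2},\qquad U=W+i\eta .
\]
Note that $g$ lies in the open first quadrant. The wave $f_+$ belongs to $P_0=g+i\hbar U'/(4U)$, and both waves satisfy $\Omega f_\pm=R_0f_\pm$ with
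\[
R_0=i\eta-\hbar^2\Big(\frac{5U'^2}{16U^2}-\frac{U''}{4U}\Big).
\]
We have $\re g\ge\eta/(2|g|)$ and $\im(U'/U)=(\eta'W-W'\eta)/|U|^2$. Therefore $(\eta,P_0)$ is a starting pair whenever
\begin{equation}\label{adm}
\hbar^2\Big|\frac{5U'^2}{16U^2}-\frac{U''}{4U}\Big|\le\frac\eta6,\qquad
\hbar\,|\eta'W-W'\eta|<2\eta\,|U|^{3/2}.
\end{equation}
Such an $\eta$ will be called admissible; the next section provides explicit ones. We define
\[
L=\int_I\frac{\eta}{\hbar|g|}\,dq,\qquad
A(q)=|g(q)|^{-1/2}\exp\Big|\frac1\hbar\int_{q_0}^q\im g\,dr\Big| .
\]
The function $A$ is the WKB envelope, with an amplitude that stays finite. Since $|g-W^{1/2}|\le\eta/|g|$, its exponential differs from the usual tunnelling factor by at most a factor $e^L$.

Fix non-zero initial data at $q_0$. Up to normalisation they are those of $f=c_+f_++c_-f_-$ with $|c_+|+|c_-|=1$, so that $|f|\le A$. For a bounded function $\rho$ let $\phi[\rho]$ be the solution of $\Omega\phi=\rho\phi$ with these data. The exact wave function is $\phi[0]$. If $R$ is the defect of a known $P$, and $\psi,\chi$ are formed from $P$ as in Eq.~\ref{psi}, then
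\begin{equation}\label{ivp}
\phi[R]=f(q_0)\,\psi+\Big(f'(q_0)-\frac i\hbar P(q_0)f(q_0)\Big)\chi .
\end{equation}

Variation of constants gives
\[
\phi[\rho](q)=f(q)-\int_{q_0}^q
\frac{\sin\big(\hbar^{-1}\int_r^qg\big)}{\hbar\,g(q)^{1/2}g(r)^{1/2}}\,
(\rho-R_0)(r)\,\phi[\rho](r)\,dr .
\]
As $\im g>0$, the modulus of the fraction is at most $A(q)/(\hbar|g(r)|A(r))$ for $r$ between $q_0$ and $q$. If $|\rho-R_0|\le c\eta$, the $j$th term of the Neumann series is thus bounded by $A\,(cL)^j/j!$. Suppose that also $|\hat\rho-R_0|\le c\eta$ and $|\rho-\hat\rho|\le\delta\eta$. Replacing $\rho$ by $\hat\rho$ in one factor at a time, we find
\begin{equation}\label{compare}
|\phi[\rho]-\phi[\hat\rho]|\le A\sum_{j\ge1}\frac{j\,\delta\,c^{j-1}L^j}{j!}=\delta Le^{cL}A .
\end{equation}
Both $0$ and the defects $R_n$ of Section 3 lie within $\frac76\eta$ of $R_0$. The functions of Result 1 therefore satisfy
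\begin{equation}\label{geom}
|\phi[R_n]-\phi[0]|\le\tfrac76\,Le^{7L/6}\,(5/6)^n\,A .
\end{equation}

Convergence is much faster if we remove the absorption by a contour integral over its strength. Let $\Gamma$ be the positively oriented circle $|z-i|=1/6$. For $z\in\Gamma$ we have
\[
|R_0-z\eta|\le\tfrac13\eta\le\tfrac25\im(z\eta).
\]
We may thus take $n+2$ steps from $P_0$, all with the target $z\eta$. With $M=2^n$, the resulting defect $R^z$ obeys
\begin{equation}\label{Rz}
|R^z-z\eta|\le(2/5)^{4M}\im(z\eta)\le\tfrac76\,36^{-M}\eta .
\end{equation}
The function $\phi[R^z]$ is given by Eq.~\ref{ivp} and is continuous in $z$. We set
\begin{equation}\label{Phi}
\Phi_n(q)=-\frac1{2\pi i}\oint_\Gamma\frac{\phi[R^z](q)}{z\,(1+iz)^{M}}\,dz .
\end{equation}

To estimate the error, note that $\phi[z\eta]$ is an entire function of $z$, by its Neumann series. Let $\Gamma'$ be the circle $|z-i|=6$. The only pole of $z^{-1}(1+iz)^{-M}$ between the two circles is $z=0$, and the integral of this function over $\Gamma'$ vanishes. The residue theorem gives
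\[
\phi[0]-\Phi_n=\frac1{2\pi i}\oint_{\Gamma'}\frac{\phi[z\eta]-f}{z(1+iz)^M}\,dz
+\frac1{2\pi i}\oint_{\Gamma}\frac{\phi[R^z]-\phi[z\eta]}{z(1+iz)^M}\,dz .
\]
Here $|1+iz|=|z-i|$ and $f=\phi[R_0]$. On $\Gamma'$ we use $|z|\ge5$ and Eq.~\ref{compare} with $c=\delta=37/6$. This bounds the first term by $\frac{37}5Le^{37L/6}6^{-M}A$. On $\Gamma$ we use $|z|\ge5/6$ and Eqs.~\ref{compare} and \ref{Rz} with $c=1$. This bounds the second term by $\frac7{30}Le^{L}6^{-M}A$. Adding the two we obtain:

\medskip\noindent
{\bf Result 2.} {\it For every admissible $\eta$, the function $\Phi_n$ is given by $2n+7$ quadratures, has no singularities, and satisfies}
\begin{equation}\label{res2}
|\Phi_n(q)-\phi[0](q)|\le8Le^{7L}\,6^{-2^n}A(q),\qquad q\in I .
\end{equation}

The path $\Gamma$ is the same for all $q$, $E$, $\hbar$ and $V$. All the other integrations run along the real axis.

\section{The turning points}

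It remains to choose $\eta$ and to bound $L$. We take $0<\hbar\le1$.

For any $C^2$ potential let $F_1,F_2>0$ be bounds for $|V'|$ and $|V''|$, and take the constant
\[
\eta=(4\hbar F_1)^{2/3}+3\hbar F_2^{1/2}.
\]
Since $|U|\ge\eta$, the left sides in Eq.~\ref{adm} are at most $(\frac5{64}+\frac1{18})\eta$ and $\frac12\eta^{5/2}$. So $\eta$ is admissible, and $L\le(b-a)\eta^{1/2}/\hbar=O(\hbar^{-2/3})$. Given $B>0$, the error in Eq.~\ref{res2} is then below $e^{-B/\hbar}A$ for small $\hbar$ and all $E$, provided $2^n\ge B/\hbar$. Thus $O(\log\hbar^{-1})$ quadratures reach any exponentially small accuracy, without analyticity.

Now assume that $V\in C^{m+2}(I)$ and that $V',\dots,V^{(m)}$ have no common zero. Every non-constant analytic potential has this property for some $m$. We shall make $L$ bounded by concentrating the absorption near the turning points. To do so we use local scales of the kind familiar from \cite{feff}. With $\nu=(m+2)!$ put
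\begin{equation}\label{scales}
\mu^\nu=\sum_{j=0}^m\big(\hbar^jW^{(j)}\big)^{2\nu/(j+2)},\qquad
\lambda^{2\nu}=1+\sum_{j=1}^m\big(W^{(j)}/\mu\big)^{2\nu/j},\qquad
\eta=K\hbar^2\lambda^2 ,
\end{equation}
where $K\ge1$ is a constant. All exponents in the sums are even integers, so this defines positive $C^2$ functions $\mu$ and $\lambda$. Below, $\lesssim$ hides constants which depend only on $V$, $m$ and $I$.

We first note that
\begin{equation}\label{three}
|W^{(j)}|\lesssim\mu\lambda^j\quad(0\le j\le m+2),\qquad
\hbar\lambda\lesssim\mu^{1/2},\qquad
\mu\lesssim|W|+\hbar^2\lambda^2 .
\end{equation}
For $j\le m$ the first inequality holds by definition. At each point $|W^{(j)}|\gtrsim1$ for some $1\le j\le m$. Hence $\mu\lambda^m\gtrsim1$, which covers $j=m+1$ and $m+2$, and also $\mu\gtrsim\hbar^2$. The latter bound and $|\hbar^jW^{(j)}|\le\mu^{(j+2)/2}$ give the second inequality. For the third, at each point
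\begin{equation}\label{onej}
\mu^{(j+2)/2}\lesssim|\hbar^jW^{(j)}|\quad\text{for some }0\le j\le m .
\end{equation}
If $j=0$ this says $\mu\lesssim|W|$. Otherwise the first inequality turns it into $\mu^{1/2}\lesssim\hbar\lambda$.

Next we check admissibility. Let $s\le2$ and $j\le m$. By Eq.~\ref{three}, $|\partial^s(\hbar^jW^{(j)})|\lesssim\mu^{(j+2)/2}\lambda^s$. Leibniz' rule gives $|\partial^s\mu^\nu|\lesssim\mu^\nu\lambda^s$, and then successively
\begin{equation}\label{slow}
|\partial^s\mu|\lesssim\mu\lambda^s,\qquad
|\partial^s(W^{(j)}/\mu)|\lesssim\lambda^{j+s},\qquad
|\partial^s\lambda|\lesssim\lambda^{1+s}.
\end{equation}
Thus $|\partial^s\eta|\lesssim\eta\lambda^s$. Since $\mu+\eta\lesssim|U|$ by Eq.~\ref{three}, also $|\partial^sU|\lesssim|U|\lambda^s$. Up to constants independent of $K$, the left sides in Eq.~\ref{adm} are therefore bounded by
\[
\hbar^2\lambda^2=\eta/K\qquad\text{and}\qquad
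\hbar\lambda\,\eta\,|U|\le K^{-1/2}\eta\,|U|^{3/2}.
\]
We fix $K$, depending only on $V$, $m$ and $I$, so large that $\eta$ is admissible. Then
\[
L\lesssim\int_I\hbar\lambda^2\mu^{-1/2}\,dq .
\]

To bound this integral we need the following inequality. For every interval $J\subset I$ of length $d$ and every $r\in J$,
\begin{equation}\label{markov}
\sum_{j=0}^m d^j|W^{(j)}(r)|\lesssim\max_J|W| .
\end{equation}
Indeed, Taylor's formula and the equivalence of norms on polynomials of degree at most $m$ bound the left side by a constant times $\max_J|W|+d^{m+1}$. The left side is also $\gtrsim d^m$, so the term $d^{m+1}$ can be absorbed when $d$ is at most some $d_0>0$. For $d>d_0$ the case $d=d_0$ gives $\max_J|W|\gtrsim1$. This suffices, because the terms with $j\ge1$ are bounded independently of $E$.

We now cut $I$ at the zeros of $V'$ and of $W$. The zeros of $V'$ have finite order and so are finite in number. The number of pieces is therefore bounded independently of $E$. On each piece $|W|$ is monotone. Let $q_*$ be the end where it is smallest, let $\lambda_*,\mu_*$ be the values there, and put $d=|q-q_*|$. On the interval $J$ between $q_*$ and $q$ we have $\max_J|W|=|W(q)|\le\mu(q)$.

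Eq.~\ref{markov} at $r=q$ gives $\lambda(q)\lesssim1/d$. By Eq.~\ref{slow} the function $1/\lambda$ has a bounded derivative, so $1/\lambda_*\lesssim1/\lambda(q)+d\lesssim1/\lambda(q)$. Together these yield
\[
\lambda(q)\lesssim(d+1/\lambda_*)^{-1}.
\]
We also have $\mu(q)\gtrsim\mu_*$. For $d\le1/\lambda_*$ this follows from $|(\ln\mu)'|\lesssim\lambda\lesssim\lambda_*$. For $d>1/\lambda_*$, Eq.~\ref{markov} at $r=q_*$ gives
\[
|\hbar^jW^{(j)}(q_*)|\lesssim(\hbar\lambda_*)^j\mu(q)\lesssim\mu_*^{j/2}\mu(q),\qquad 0\le j\le m,
\]
and the claim follows from Eq.~\ref{onej} at $q_*$. Each piece thus contributes to $L$ at most a constant times
\[
\hbar\mu_*^{-1/2}\int_0^\infty\frac{dt}{(t+1/\lambda_*)^2}=\hbar\lambda_*\mu_*^{-1/2}\lesssim1 .
\]
Inserting $L\lesssim1$ into Eqs.~\ref{geom} and \ref{res2} we obtain:

\medskip\noindent
{\bf Result 3.} {\it Let $I$ be compact, let $V\in C^{m+2}(I)$ be such that $V',\dots,V^{(m)}$ have no common zero, and choose $\eta$ by Eq.~\ref{scales}. There are constants $K$ and $C$, depending only on $V$, $m$ and $I$, such that
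\[
|\phi[R_n]-\phi[0]|\le C\,(5/6)^nA,\qquad |\Phi_n-\phi[0]|\le C\,6^{-2^n}A
\]
on $I$, for all real $E$, all $0<\hbar\le1$ and all $n\ge0$.}

\medskip
If $|W|$ is bounded away from zero on $I$, then $\lambda$ is bounded and $L=O(\hbar)$. Both estimates then gain a factor $\hbar$, and $n=0$ already has the usual WKB accuracy.

\section{Conclusions}

One explicit step, repeated, gives globally regular wave functions of any accuracy for arbitrary bounded or $C^1$ potentials. The formulas do not require the turning points to be located or classified, and they contain no special functions and no matching. When the critical points have finite order, the number of quadratures needed for a given error relative to the envelope is independent of $E$ and $\hbar$, and grows only like the double logarithm of the inverse error.

The results have some limits. At fixed $n$ the bounds of Result 3 do not tend to zero with $\hbar$ when turning points are present, so for a single simple turning point the Airy approximation remains the shorter formula. The errors in Sections 4 and 5 are measured against the envelope $A$, which can be much larger than a solution that decays away from $q_0$. We have counted quadratures, and make no claim about the cost of evaluating them numerically. Finally, we have not shown that the rates are optimal.

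\begin{thebibliography}{99}

\bibitem{olver} F.~W.~J. Olver, {\it Asymptotics and Special Functions} (Academic Press, 1974); Phil. Trans. R. Soc. Lond. A {\bf 278} (1975) 137.

\bibitem{sussman} E. Sussman, Full semiclassical asymptotics near transition points, arXiv:2312.00965.

\bibitem{lk} R.~Y.~S. Lynn and J.~B. Keller, Comm. Pure Appl. Math. {\bf 23} (1970) 379.

\bibitem{jls} C. Jung, F. Leyvraz and T.~H. Seligman, Globally singularity-free semi-classical wave functions in closed form, arXiv:quant-ph/0001101.

\bibitem{bk} R.~E. Bellman and R.~E. Kalaba, {\it Quasilinearization and Nonlinear Boundary-Value Problems} (Elsevier, 1965).

\bibitem{km} R. Krivec and V.~B. Mandelzweig, Quasilinearization method and summation of the WKB series, arXiv:math-ph/0406023; Quasilinearization method and WKB, arXiv:math-ph/0410016.

\bibitem{hbr} J. Heitman, J. Bremer and V. Rokhlin, On the existence of nonoscillatory phase functions for second order differential equations in the high-frequency regime, arXiv:1409.4381.

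\bibitem{ab} F.~J. Agocs and A.~H. Barnett, An adaptive spectral method for oscillatory second-order linear ODEs with frequency-independent cost, arXiv:2212.06924.

\bibitem{vk} N.~G. van Kampen, Physica {\bf 35} (1967) 70.

\bibitem{fer} F. Fer, Bull. Classe Sci. Acad. Roy. Belg. {\bf 44} (1958) 818.

\bibitem{brent} R.~P. Brent and H.~T. Kung, J. ACM {\bf 25} (1978) 581.

\bibitem{weyl} H. Weyl, Math. Ann. {\bf 68} (1910) 220.

\bibitem{fs} F. Finster and J. Smoller, Error estimates for approximate solutions of the Riccati equation with real or complex potentials, arXiv:0807.4406.

\bibitem{nn} Y. Nesterov and A. Nemirovskii, {\it Interior-Point Polynomial Algorithms in Convex Programming} (SIAM, 1994).

\bibitem{feff} C.~L. Fefferman, Bull. Amer. Math. Soc. {\bf 9} (1983) 129.

\end{thebibliography}
\end{document}
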